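\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\scc}{\operatorname{scc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb Z}

\title{Circuit covers of subcubic signed graphs\\ with length at most $2|E|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circuit of a signed graph $(G,\sigma)$ is a positive cycle or a barbell, and $\scc(G,\sigma)$ is the least total length of a family of circuits covering every edge. Wu and Ye asked whether $\scc(G,\sigma)\le 2|E(G)|$ whenever such a family exists, and proved the bound $26|E(G)|/9$ for 2-edge-connected cubic graphs. We answer their question affirmatively for all signed graphs of maximum degree at most three, with strict inequality for 2-edge-connected cubic graphs. The proof rests on a coloring theorem: the edges of every cubic graph can be colored with three colors so that each two-colored component is an even cycle or a pair of disjoint odd cycles joined by a path. It follows that a subcubic signed graph with a nowhere-zero $\Z_3$-flow has a circuit double cover and satisfies the sharp bound $\scc(G,\sigma)\le 4|E(G)|/3$. We also prove $\scc(G,\sigma)\le 11|E(G)|/6$ for flow-admissible 4-edge-connected signed graphs. For arbitrary signed graphs the question remains open.
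\end{abstract}

\section{Introduction}

Graphs are finite and may have loops and parallel edges. A loop contributes two to the degree of its vertex. A graph is {\em subcubic} if its maximum degree is at most three, and {\em even} if all its degrees are even. By a {\em cycle} we mean a connected 2-regular graph. A {\em signed graph} $(G,\sigma)$ consists of a graph $G$ and a sign $\sigma(e)\in\{-1,+1\}$ on each edge. The sign of a path or a cycle is the product of the signs of its edges.

A {\em barbell} consists either of two negative cycles with exactly one common vertex, or of two disjoint negative cycles and a path which joins them and meets them only in its ends. The positive cycles and the barbells are the {\em circuits} of $(G,\sigma)$. A {\em circuit cover} is a family of circuits whose union contains every edge, and it is a {\em circuit double cover} if every edge lies in exactly two members. The {\em length} of a family is the sum of the numbers of edges of its members. We write $\scc(G,\sigma)$ for the least length of a circuit cover. By a theorem of Bouchet \cite{Bo}, a circuit cover exists exactly when $(G,\sigma)$ has a nowhere-zero integer flow. Such a signed graph is called {\em flow-admissible}.

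When all edges are positive, the following classical bound applies.

\begin{theorem}[Bermond, Jackson and Jaeger \cite{BJJ}, Alon and Tarsi \cite{AT}]
The edges of a bridgeless graph $G$ can be covered by cycles of total length at most $5|E(G)|/3$.
\end{theorem}

Every bridgeless graph is now also known to have a cycle double cover, by a recent proof of OpenAI (see \cite{Oum}). This does not carry over to signed graphs. Wu and Ye \cite{WY1} constructed flow-admissible cubic signed graphs with no circuit double cover, one of them 3-connected. They asked whether the length bound that a double cover would give holds nevertheless.

\begin{question}[Wu and Ye \cite{WY1,WY2}]\label{q:2}
Does every flow-admissible signed graph $(G,\sigma)$ satisfy $\scc(G,\sigma)\le 2|E(G)|$?
\end{question}

The question is posed in this form in \cite{WY2}, and with a strict inequality in \cite{WY1}. The first general bound, $11|E(G)|$, is due to M\'a\v{c}ajov\'a, Raspaud, Rollov\'a and \v{S}koviera \cite{MRRS}. The coefficient was lowered to $14/3$ by Cheng, Lu, Luo and Zhang \cite{CLLZ}, to $25/6$ by Chen and Fan \cite{CF}, to $11/3$ by Kaiser, Lukot'ka, M\'a\v{c}ajov\'a and Rollov\'a \cite{KLMR}, and to $19/6$ by Wu and Ye \cite{WY2}. It cannot be lowered below $5/3$, even for cubic graphs, as a signed Petersen graph shows \cite{MRRS}. For cubic graphs, the best published bounds that we know are the following.

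\begin{theorem}[Wu and Ye \cite{WY1}]
A flow-admissible 2-edge-connected cubic signed graph $(G,\sigma)$ satisfies $\scc(G,\sigma)\le 26|E(G)|/9$.
\end{theorem}

\begin{theorem}[Xu, Li and Hou \cite{XLH}]
A flow-admissible 3-edge-colorable cubic signed graph $(G,\sigma)$ satisfies $\scc(G,\sigma)\le 20|E(G)|/9$.
\end{theorem}

Thus Question~\ref{q:2} was open even for 3-edge-colorable cubic graphs. Our main result settles it for all subcubic graphs, with no assumption on connectivity or colorability. For the class studied in \cite{WY1} it also gives the strict inequality asked for there.

\begin{theorem}\label{thm:main}
Let $(G,\sigma)$ be a flow-admissible subcubic signed graph. Then $\scc(G,\sigma)\le 2|E(G)|$. If $G$ is cubic and 2-edge-connected, then $\scc(G,\sigma)<2|E(G)|$.
\end{theorem}

The earlier general bounds cover a balanced subgraph first and then add circuits through the negative edges. We instead cover the graph by the supports of two $\Z_3$-flows, and treat each support by the next theorem.

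\begin{theorem}\label{thm:Z3}
Let $(G,\sigma)$ be a subcubic signed graph with a nowhere-zero $\Z_3$-flow. Then $E(G)$ can be partitioned into three sets $E_1,E_2,E_3$, possibly empty, such that for each $i$ every component of $G-E_i$ is a circuit or an isolated vertex. In particular, $(G,\sigma)$ has a circuit double cover, and $\scc(G,\sigma)\le 4|E(G)|/3$.
\end{theorem}

For all-positive cubic graphs, Theorem~\ref{thm:Z3} is K\H{o}nig's theorem that bipartite cubic graphs are 3-edge-colorable. These graphs also show that $4/3$ is best possible. On the other hand, every cubic graph has a nowhere-zero $\Z_3$-flow when all its edges are made negative, so the theorem also applies to snarks and to graphs with bridges. The bound $4/3$ was previously obtained for trees of cycles and trees of Eulerian graphs with an even number of negative edges on cycles \cite{KLMR,WY1}.

We do not settle Question~\ref{q:2} for all signed graphs. We do answer it for a second class, in which the degrees are unrestricted.

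\begin{theorem}\label{thm:4ec}
Let $(G,\sigma)$ be a flow-admissible 4-edge-connected signed graph. Then $\scc(G,\sigma)\le 11|E(G)|/6$.
\end{theorem}

\section{Preliminaries}

Each edge, including a loop, has two {\em ends}. For an abelian group $A$, an {\em $A$-flow} of $(G,\sigma)$ is a map $f$ from the ends to $A$ such that
\begin{itemize}
\item the values of the ends at each vertex sum to zero, and
\item $f(b)=-\sigma(e)f(a)$ whenever $a$ and $b$ are the two ends of an edge $e$.
\end{itemize}
This is equivalent to the usual definition by bidirected edges. The {\em support} $\supp(f)$ is the set of edges whose ends have nonzero values, and $f$ is {\em nowhere-zero} if $\supp(f)=E(G)$. For $T\subseteq V(G)$, a {\em $T$-join} is a set of edges whose vertices of odd degree are exactly the vertices of $T$.

We use the existence of balanced nowhere-zero $\Z_2\times\Z_3$-flows in the following form.

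\begin{theorem}[DeVos, Li, Lu, Luo, Zhang and Zhang {\cite[Theorem 1.3]{DLLLZZ}}]\label{thm:6}
Every connected flow-admissible signed graph $(G,\sigma)$ has an even subgraph $C$ with an even number of negative edges and a $\Z_3$-flow $f$ such that $E(G)=E(C)\cup\supp(f)$.
\end{theorem}

The next lemma holds without the degree assumption \cite{CLLZ2}. We include a proof of the case we need.

\begin{lemma}\label{lem:h}
Let $(G,\sigma)$ be a connected subcubic signed graph, and let $C$ be an even subgraph with an even number of negative edges. Then there is a $\Z_3$-flow $h$ with $E(C)\subseteq\supp(h)$.
\end{lemma}

\begin{proof}
The edges of $C$ form vertex-disjoint cycles, an even number of which are negative. Contract each of these cycles to a vertex, and let $T$ be the set of vertices coming from the negative ones. Choose a $T$-join $J$ inside a spanning tree of the contracted graph. In $G$, a vertex on one of the cycles meets at most one edge of $J$, and any other vertex meets zero or two. A cycle of $C$ meets an odd number of edges of $J$ exactly when it is negative.

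Let $Z=v_1e_1v_2\cdots v_ke_kv_1$ be a cycle of $C$. Give the end of $e_1$ at $v_1$ the value $1$, and walk around $Z$. If the end of $e_i$ at $v_i$ has value $x$, give its other end the value $-\sigma(e_i)x$. If $v_{i+1}$ meets no edge of $J$, give the end of $e_{i+1}$ at $v_{i+1}$ the value $\sigma(e_i)x$. Otherwise give both remaining ends at $v_{i+1}$ the value $-\sigma(e_i)x$. In either case the values at $v_{i+1}$ sum to zero in $\Z_3$. One full turn multiplies the initial value by $\sigma(Z)(-1)^d=1$, where $d$ is the number of edges of $J$ meeting $Z$. So the assignment is consistent.

At a vertex outside the cycles that meets two edges of $J$, give their ends the values $1$ and $-1$. Give all remaining ends the value $0$. Only the conditions on the edges of $J$ may now fail, and both ends of each such edge have nonzero values. We are free to negate all values at the vertices of one cycle, or at one vertex outside the cycles. Since $J$ is a forest in the contracted graph, we can use this freedom to satisfy the edges of $J$ one at a time, moving away from a root in each tree.
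\end{proof}

The following way of pairing negative cycles is due to Wu and Ye \cite{WY2}.

\begin{lemma}\label{lem:join}
Let $K$ be an even subgraph of a signed graph $(G,\sigma)$ with an even number of negative edges. Then $K$ decomposes into positive cycles and negative cycles $N_1,\dots,N_{2q}$ with the following property. Choose any vertex $t_i$ on each $N_i$, and let $T$ be the set of vertices chosen an odd number of times. Then for every $T$-join $J$ of $G$, some family of circuits of length at most $|E(K)|+|J|$ covers $E(K)$.
\end{lemma}

\begin{proof}
Take a decomposition of $K$ into cycles with as many positive cycles as possible. The number of negative cycles is even. Suppose that two of them, $N$ and $N'$, share two vertices. Then $N'$ contains a path meeting $N$ exactly in its two ends. This path forms a positive cycle with one of the two arcs of $N$. The rest of $N\cup N'$ is even and decomposes into cycles, which contradicts our choice. So any two of the $N_i$ share at most one vertex.

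Pair up cycles with the same chosen vertex as long as possible. The remaining cycles correspond to the vertices of $T$, and we pair them along $|T|/2$ edge-disjoint paths in $J$. Two paired cycles with a common vertex form a barbell. Two disjoint paired cycles form a barbell with a subpath of their path. These barbells and the positive cycles are the required family.
\end{proof}

We now turn to the coloring theorem, which concerns unsigned graphs. For the induction we allow {\em semi-edges}, which have only one end. A graph with semi-edges is {\em cubic} if there are exactly three ends at every vertex.

A {\em coloring} of such a graph gives one of the colors $1,2,3$ to each edge and semi-edge, in such a way that the three ends at any vertex have either three different colors or one common color. The vertex is called {\em rainbow} in the first case and {\em plain} in the second. A vertex with a loop is necessarily plain. A coloring is {\em proper} if all vertices are rainbow.

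For distinct colors $i$ and $j$, an {\em $\{i,j\}$-chain} is a component of the subgraph formed by the edges and semi-edges of colors $i$ and $j$. Rainbow vertices have degree two in a chain, and plain vertices have degree three. {\em Interchanging $i$ and $j$ on a chain gives a coloring with the same set of plain vertices.}

A plain vertex $v$ of color $i$ is {\em closed} if, for each color $j\ne i$, it lies on a cycle that uses only the colors $i$ and $j$ and contains no other plain vertex.

\begin{observation}\label{ob:chains}
If all plain vertices of a coloring are closed, then every chain is one of the following:
\begin{itemize}
\item[(i)] an even cycle;
\item[(ii)] a path through rainbow vertices that begins and ends with a semi-edge;
\item[(iii)] an odd cycle with an attached path that ends with a semi-edge;
\item[(iv)] two disjoint odd cycles joined by a path.
\end{itemize}
In particular, a chain with two semi-edges contains no plain vertex.
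\end{observation}

\begin{proof}
A chain without plain vertices is of type (i) or (ii). Let $v$ be a plain vertex of a chain, and let $Z_v$ be a cycle of the chain on which $v$ is the only plain vertex. The colors on $Z_v$ alternate except at $v$, so $Z_v$ is odd. All its other vertices have degree two in the chain. Leave $v$ by the end not on $Z_v$, and follow the chain through rainbow vertices. If we reach a semi-edge, the chain is of type (iii). Otherwise we reach a plain vertex $v'\neq v$. We arrive by the end not on $Z_{v'}$, because the chain can enter $Z_{v'}$ only through that end. So the chain is of type (iv).
\end{proof}

Let $v_1,\dots,v_n$ be an ordering of the vertices. An {\em exit} of $v_t$ is a semi-edge at $v_t$ or an edge joining $v_t$ to a later vertex. Let $G_t$ be the cubic graph obtained by deleting $v_{t+1},\dots,v_n$ and turning each edge with exactly one remaining end into a semi-edge. The graph $G_0$ is empty.

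\begin{observation}\label{ob:extend}
If $v_t$ has an exit, then every coloring of $G_{t-1}$ extends to $G_t$. The extension can make $v_t$ rainbow, unless $v_t$ has a loop or is joined to earlier vertices by two edges of the same color.
\end{observation}

\begin{proof}
If $v_t$ has a loop, its third end belongs to the exit, and we give the loop and the exit the same color. Otherwise at most two ends at $v_t$ are already colored. If two are colored alike, we use their color on the exit. In all other cases we complete the ends to three different colors.
\end{proof}

The {\em type} of a coloring is the vector $(x_1,\dots,x_n)$ with $x_t=1$ if $v_t$ is plain and $x_t=0$ otherwise. It is a known Kempe chain phenomenon that the defects of an optimal edge-coloring of a cubic graph lie on odd cycles; see Steffen \cite{St}. We need more, namely a cycle for each of the two other colors that avoids all other defects. We obtain this by minimizing the type lexicographically instead of minimizing the number of defects.

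\begin{lemma}\label{lem:lex}
Let $G$ be a cubic graph with semi-edges, ordered so that every vertex has an exit. Then $G$ has a coloring. If $c$ is a coloring of lexicographically smallest type, then every plain vertex $v_t$ is closed in the restriction of $c$ to $G_t$.
\end{lemma}

\begin{proof}
By Observation~\ref{ob:extend}, $G$ has a coloring, and every coloring of any $G_t$ extends to $G$. The choice of $c$ therefore gives the following.

\medskip
{\bf Claim.} {\sl If $v_t$ is plain in $c$, then no coloring of $G_{t-1}$ with the same plain vertices as $c$ extends to a coloring of $G_t$ in which $v_t$ is rainbow.}
\medskip

We prove the lemma by induction on $t$. Let $v_t$ be plain, of color $i$. If $v_t$ has a loop, then this loop shows that $v_t$ is closed. Otherwise, by the Claim and Observation~\ref{ob:extend}, $v_t$ is joined to earlier vertices by two edges $a$ and $b$. They are semi-edges of $G_{t-1}$, both of color $i$.

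Fix $j\neq i$. Suppose that $a$ and $b$ lie in different $\{i,j\}$-chains of $G_{t-1}$. Interchange $i$ and $j$ on the chain containing $a$. The plain vertices of $G_{t-1}$ do not change, while $a$ and $b$ now have different colors. So $v_t$ can be made rainbow, contrary to the Claim.

Hence $a$ and $b$ lie in the same $\{i,j\}$-chain of $G_{t-1}$. By induction, each plain vertex $v_s$ with $s<t$ is closed in $G_s$, and so also in $G_{t-1}$. By Observation~\ref{ob:chains}, the chain containing $a$ and $b$ is a path through rainbow vertices. Together with $v_t$ it forms a cycle of $G_t$ in the colors $i$ and $j$, on which $v_t$ is the only plain vertex. Since $j$ was arbitrary, $v_t$ is closed in $G_t$.
\end{proof}

In a graph without semi-edges, the last vertex has no exit. We get around this by cutting the exit of the first vertex that is forced to be plain.

\begin{theorem}\label{thm:color}
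Every cubic graph $G$ without semi-edges has a coloring in which each chain is an even cycle or consists of two disjoint odd cycles joined by a path.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. By Observation~\ref{ob:chains}, it suffices to find a coloring whose plain vertices are all closed. So we may also assume that $G$ has no proper coloring. Using a spanning tree, order the vertices $v_1,\dots,v_n$ so that each vertex other than $v_n$ has a later neighbor.

\medskip
{\bf Claim.} {\sl $G_{n-1}$ has no proper coloring.}
\medskip

{\em Proof of Claim.} Since $G$ is cubic, $n-1$ is odd. In a proper coloring of $G_{n-1}$, each color would therefore occur on an odd number of semi-edges. There are at most three semi-edges, namely the non-loop edges at $v_n$. So there would be exactly three, of different colors, and $G$ would be properly colored. This proves the Claim.
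\medskip

Let $t$ be the least index such that $G_t$ has no proper coloring. Then $1\le t\le n-1$. Put $u=v_t$, and let $e=uw$ be an edge from $u$ to a later vertex $w$. Form $G'$ by replacing $e$ with a semi-edge $e_u$ at $u$ and a semi-edge $e_w$ at $w$.

The set $R=\{v_{t+1},\dots,v_n\}$ induces a connected subgraph, because each of its vertices other than $v_n$ has a later neighbor. Keep the order of $v_1,\dots,v_t$, and reorder $R$ so that $w$ is last and every other vertex of $R$ has a later neighbor. In this ordering every vertex of $G'$ has an exit: $u$ has $e_u$, $w$ has $e_w$, and all other vertices have later neighbors. Moreover, $G'_s=G_s$ for $s\le t$.

Let $c$ be a coloring of $G'$ of lexicographically smallest type. A proper coloring of $G_{t-1}$ extends to $G'$, so $v_1,\dots,v_{t-1}$ are rainbow in $c$. Since $G_t$ has no proper coloring, $u$ is plain. Let $i$ be the color of $e_u$, and $j$ the color of $e_w$.

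Suppose that $i\neq j$. By Lemma~\ref{lem:lex}, $u$ lies on a cycle $Z$ of $G_t$ in the colors $i$ and $j$ whose other vertices are rainbow. The $\{i,j\}$-chain of $G'$ containing $e_u$ consists of $Z$ and $e_u$ alone. Interchanging $i$ and $j$ on this chain gives $e_u$ the color $j$. It changes neither the color of $e_w$ nor the type of the coloring.

We may therefore assume that $e_u$ and $e_w$ have the same color in $c$. By Lemma~\ref{lem:lex}, all plain vertices are closed in $G'$. Rejoining $e_u$ and $e_w$ gives a coloring of $G$ in which they are still closed.
\end{proof}

\section{Shortest circuit covers}

We first translate Theorem~\ref{thm:color} into the language of signed graphs.

\begin{proof}[Proof of Theorem~\ref{thm:Z3}]
We may assume that $G$ is connected and has an edge. Let $f$ be a nowhere-zero $\Z_3$-flow. No vertex has degree one. If $G$ is a cycle, then following $f$ once around it shows that the cycle is positive, and we take $E_1=E(G)$.

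Otherwise, suppress all vertices of degree two to obtain a cubic graph $G^*$. Each edge of $G^*$ represents a path of $G$, possibly closed, and we give it the sign of this path. The values of $f$ at the vertices of degree three form a nowhere-zero $\Z_3$-flow of the signed graph $(G^*,\sigma^*)$ so obtained.

Three nonzero elements of $\Z_3$ sum to zero only if they are equal. So all ends at a vertex $v$ of $G^*$ have the same value $s(v)\in\{1,-1\}$. The condition on an edge $e=uv$ then reads
\[
\sigma^*(e)=-s(u)s(v).
\]
Multiplying around a cycle shows that a cycle of $G^*$ is positive exactly when its length is even. Hence each chain in the coloring of $G^*$ given by Theorem~\ref{thm:color} is a positive cycle or a barbell. Give each edge of $G$ the color of the edge of $G^*$ that represents it, and let $E_i$ be the set of edges of color $i$. The nontrivial components of $G-E_i$ are subdivisions of chains, with the signs of cycles preserved. So they are circuits.

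Every edge lies in exactly two of the graphs $G-E_i$, which gives the circuit double cover. If $E_1$ is the smallest of the three sets, then the circuits of $G-E_2$ and $G-E_3$ form a circuit cover of length $|E(G)|+|E_1|\le 4|E(G)|/3$.
\end{proof}

For the strict inequality in Theorem~\ref{thm:main} we need short $T$-joins. A graph is {\em factor-critical} if the deletion of any one vertex leaves a graph with a perfect matching.

\begin{theorem}[Frank \cite{Fr}]\label{thm:frank}
If $F$ is factor-critical and $T\subseteq V(F)$ has even size, then $F$ has a $T$-join with at most $(|V(F)|-1)/2$ edges.
\end{theorem}

\begin{lemma}\label{lem:short}
Let $(G,\sigma)$ be a 2-edge-connected cubic signed graph, and let $C$ be an even subgraph with an even number of negative edges. Then some family of circuits of length less than $|E(G)|$ covers $E(C)$.
\end{lemma}

\begin{proof}
Let $n=|V(G)|$, so that $|E(G)|=3n/2$. The graph $G$ has no loops, and the edges of $C$ form vertex-disjoint cycles of total length at most $n$. If all these cycles are positive, we are done. Otherwise, let $N_1,\dots,N_{2q}$ be the negative ones. Contract an edge $e=xy$ of $N_1$ to a vertex $z$, and call the resulting graph $F$.

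\medskip
{\bf Claim.} {\sl $F$ is factor-critical.}
\medskip

{\em Proof of Claim.} Suppose that $F-v$ has no perfect matching. By Tutte's theorem and parity, there is a set $S\subseteq V(F)$ containing $v$ such that $F-S$ has at least $|S|+1$ odd components. Since $G$ is cubic and 2-edge-connected, at least three edges leave any set of an odd number of vertices of $G$. If $z\in S$, then at least $3|S|+3$ edges enter $S$, although the degrees in $S$ sum to at most $3|S|+1$. If $z\notin S$, then the odd components avoiding $z$ send at least $3|S|$ edges to $S$, and the component containing $z$ sends at least one more. This is impossible because the degrees in $S$ sum to $3|S|$. The Claim follows.
\medskip

Choose $t_i\in V(N_i)$ for $i\ge2$. By Theorem~\ref{thm:frank}, $F$ has a $\{z,t_2,\dots,t_{2q}\}$-join $J$ with at most $n/2-1$ edges. In $G$, exactly one of $x$ and $y$ has odd degree in $J$; call it $t_1$. Then $J$ is a $\{t_1,\dots,t_{2q}\}$-join of $G$. By Lemma~\ref{lem:join}, $E(C)$ is covered by circuits of total length at most $n+n/2-1=|E(G)|-1$.
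\end{proof}

We can now prove the main theorem, which we restate. Averaging over combinations of two flows is a familiar device for unsigned graphs; see Fan \cite{Fan}.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.} {\it Let $(G,\sigma)$ be a flow-admissible subcubic signed graph. Then $\scc(G,\sigma)\le 2|E(G)|$. If $G$ is cubic and 2-edge-connected, then $\scc(G,\sigma)<2|E(G)|$.}

\begin{proof}
We may assume that $G$ is connected. Put $m=|E(G)|$. Take $C$ and $f$ from Theorem~\ref{thm:6}, and $h$ from Lemma~\ref{lem:h}. Let $X_1,X_2,X_3,X_4$ be the sets of edges on which the $\Z_3$-flows
\[
f,\qquad h,\qquad f+h,\qquad f-h
\]
vanish, respectively. No edge lies outside both $\supp(f)$ and $\supp(h)$. For $(a,b)\in\Z_3^2\setminus\{(0,0)\}$, exactly one of $a$, $b$, $a+b$, $a-b$ is zero. Hence $X_1,\dots,X_4$ partition $E(G)$.

Each $(G-X_i,\sigma)$ is a subcubic signed graph with a nowhere-zero $\Z_3$-flow. By Theorem~\ref{thm:Z3}, it has a circuit cover $\mathcal F_i$ of length at most $\frac43(m-|X_i|)$. For $i\ne j$ the sets $X_i$ and $X_j$ are disjoint, so $\mathcal F_i$ and $\mathcal F_j$ together cover $G$. Choose $X_i$ and $X_j$ to be the two largest sets. Then $|X_i|+|X_j|\ge m/2$, and
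\begin{equation}\label{eq:main}
\scc(G,\sigma)\le \frac43\bigl(2m-|X_i|-|X_j|\bigr)\le \frac43\cdot\frac{3m}{2}=2m.
\end{equation}

Now let $G$ be cubic and 2-edge-connected. The second inequality in (\ref{eq:main}) is strict unless all four sets have size $m/4$. In that remaining case, $\mathcal F_1$ has length at most $m$ and covers every edge outside $X_1$. Since $X_1\subseteq E(C)$, Lemma~\ref{lem:short} covers $X_1$ by circuits of total length less than $m$. Hence $\scc(G,\sigma)<2m$.
\end{proof}

Finally we treat 4-edge-connected graphs. The first step adapts Jaeger's proof of the 4-flow theorem \cite{Ja} so that it also controls the signs.

\begin{lemma}\label{lem:two}
A flow-admissible 4-edge-connected signed graph $(G,\sigma)$ is the union of two even subgraphs, each with an even number of negative edges.
\end{lemma}

\begin{proof}
Write $V=V(G)$ and $E=E(G)$. To the vertex-edge incidence matrix of $G$ over $GF(2)$, add a row indicating the negative edges. Let $M$ be the binary matroid of this matrix. A set of columns sums to zero exactly when it forms an even subgraph with an even number of negative edges. The rank of $A\subseteq E$ is
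\[
r(A)=|V|-k(A)+\varepsilon(A),
\]
where $k(A)$ is the number of components of $(V,A)$, and $\varepsilon(A)$ is $1$ if $A$ contains a negative cycle and $0$ otherwise. By the base packing theorem of Edmonds \cite{Ed}, $M$ has two disjoint bases provided that
\begin{equation}\label{eq:pack}
|E\setminus A|\ge 2\bigl(r(E)-r(A)\bigr)\qquad\text{for all }A\subseteq E.
\end{equation}

We have $r(E)-r(A)\le k(A)$. If $k(A)\ge2$, then 4-edge-connectivity gives $|E\setminus A|\ge 2k(A)$, and (\ref{eq:pack}) holds. If $k(A)=1$, then (\ref{eq:pack}) can fail only if $E\setminus A$ is a single edge $e$, the graph $G$ has a negative cycle, and $G-e$ has none. In that case the negative cycles are exactly the cycles through $e$. So $e$ lies in no positive cycle and in no barbell, which contradicts flow-admissibility.

Let $B_1$ and $B_2$ be disjoint bases. Let $K_i$ be the symmetric difference of the fundamental circuits in $M$ of the elements of $E\setminus B_i$ with respect to $B_i$. The columns of $K_i$ sum to zero, and $K_i\supseteq E\setminus B_i$. Hence $K_1\cup K_2=E$.
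\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4ec}]
Take $K_1$ and $K_2$ from Lemma~\ref{lem:two}, and let $K_3$ be their symmetric difference. All three are even subgraphs with an even number of negative edges, and every edge lies in exactly two of them. The two smallest therefore cover $G$ and have at most $4|E(G)|/3$ edges in total.

By a theorem of Edmonds and Johnson \cite{EJ}, a nonnegative vector on $E(G)$ dominates a convex combination of $T$-joins if its sum is at least one on every cut with an odd number of vertices of $T$ on each side. The constant vector $1/4$ has this property for every $T$ of even size. So for every such $T$ there is a $T$-join with at most $|E(G)|/4$ edges. Applying Lemma~\ref{lem:join} to the two chosen subgraphs gives
\[
\scc(G,\sigma)\le \frac43|E(G)|+2\cdot\frac14|E(G)|=\frac{11}{6}|E(G)|.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The non-strict bounds above also hold when the edges have nonnegative weights and the length of a circuit is its total weight. The same proofs apply, with the smallest and largest sets chosen by weight.

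For unsigned graphs, cover problems reduce to cubic graphs by splitting vertices. This reduction fails for signed graphs. For example, take a positive cycle and attach a negative loop at each of two different vertices. Splitting these two vertices turns the graph into a single positive cycle, yet the original graph cannot be decomposed into circuits. This is why Theorem~\ref{thm:main} does not extend directly to larger degrees.

Since Lemma~\ref{lem:h} holds for all degrees, the proof of (\ref{eq:main}) needs the degree assumption only in Theorem~\ref{thm:Z3}. The following statement would therefore give $\scc(G,\sigma)\le 2|E(G)|$ for every flow-admissible signed graph.

\begin{conjecture}
Every signed graph $(G,\sigma)$ with a nowhere-zero $\Z_3$-flow satisfies $\scc(G,\sigma)\le 4|E(G)|/3$.
\end{conjecture}

For subcubic signed graphs, the best possible coefficient now lies between $5/3$ and $2$. We know of no example above the lower value.

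\end{document}
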